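# Leading coefficients of Burau matrices: short proofs of the Calvez–Ito theorems, and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvez and Ito state two main theorems relating the Burau representation to Garside normal forms. The first is a non-vanishing criterion for 4-braids. We prove it in under a page by following a single vector. The second says that the Burau matrix of a simply-nested braid determines (i) its dual supremum and (ii) the braid itself. We deduce (i) from one explicit formula, without topology. We show that (ii) is false for $n\ge 12$ strands, and we prove it for $n\le4$ and, under an extra hypothesis, for all $n$.

## 1. Introduction

The reduced Burau representation $\rho_n:B_n\to \mathrm{GL}_{n-1}(\mathbb Z[q^{\pm1}])$ is normalized as in [CI]. On column vectors, $\sigma_i$ fixes the basis vectors $\epsilon_k$ with $k\ne i$, and

$$\sigma_i\epsilon_i=q\epsilon_{i-1}-q\epsilon_i+\epsilon_{i+1}\qquad(\epsilon_0=\epsilon_n=0).\tag{1}$$

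Write $M(\rho_n(x))$ for the largest exponent of $q$ in the matrix $\rho_n(x)$. The normal forms and simply-nested braids are defined in Sections 2 and 3.

**Theorem A** ([CI, Theorem 3.4]). *If $x\in B_4$ is nontrivial and no factor of its classical left normal form equals $\sigma_2\sigma_1\sigma_3$, then $\rho_4(x)\neq I$.*

**Theorem B** ([CI, Theorem 6.1(i)]). *If $x\in B_n$ is simply-nested, then $M(\rho_n(x))=\sup_{\mathsf d}(x)$.*

Part (ii) of [CI, Theorem 6.1] asserts that $\rho_n$ is injective on simply-nested braids, and that their normal forms can be computed from their matrices. This part cannot be proved as stated.

**Theorem C.**

1. *For every $n\ge12$ there are two distinct simply-nested braids in $B_n$ with the same Burau matrix.*
2. *On each of the following classes, the dual normal form is computable from the Burau matrix, and so $\rho_n$ is injective:*
   - *(a) all simply-nested braids, if $n\le4$;*
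   - *(b) for any $n$, the simply-nested braids in which distinct polygons of a factor always have distinct parents.*

We do not settle injectivity on all simply-nested braids for $5\le n\le 11$.

### Previous work

The representation $\rho_3$ is faithful [MP], and $\rho_n$ is unfaithful for $n\geq5$ [Mo, LP, Bi].

Calvez and Ito prove Theorem A by propagating six systems of inequalities between row degrees through 21 simple braids. A second case analysis treats first factors with starting set $\{1,3\}$. Datta [Da] obtained a different non-vanishing criterion by a theory of weighted paths. A 2026 preprint of Bharathram, Birman and Brendle [BBB] announces that $\rho_4$ is faithful, which implies Theorem A. Its much longer argument uses theorems of Long and Moody, point-pushing maps, and an embedding into $B_5$. We do not use it.

The only earlier proof of Theorem B that I know is in [CI, Sections 4–6]. It uses curve diagrams, a strengthening of the wall-crossing theorem of Ito and Wiest [IW], and the noodle–fork pairing.

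### What is new

- For Theorem A, one implication (Lemma 1) replaces the systems of inequalities. It is checked on eight short braids, and its contrapositive handles the long ones. The second case analysis disappears.
- For Theorem B, a formula for the matrix of a dual simple element (Lemma 2) replaces all the topology.
- The counterexample in Theorem C(1) is new. Theorem C(2a) restores [CI, Corollary 6.12], which was deduced there from the false statement.

Tracking top degrees along the normal form is the idea of [CI]. Related ping-pong arguments appear in [Kr] and, for the categorified Burau representation, in [BT, LQ]. The substitution $q=v^2$ and the invariant form of Section 5 are due to Squier [Sq]. The only results we quote are the standard facts on normal forms from [EM, BKL] stated below.

## 2. Proof of Theorem A

We recall the following from [EM]. A positive braid is *simple* if any two strands cross at most once. Simple braids correspond bijectively to permutations. In the half twist $\Delta$ any two strands cross exactly once, and $s^{-1}\Delta$ is simple whenever $s$ is.

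For a simple braid $s\in B_4$, let $S(s)$ be the set of $i$ such that the strands starting in positions $i,i+1$ cross. Define $F(s)$ in the same way for the strands finishing in those positions. If $s\ne1,\Delta$, both are nonempty proper subsets of $\{1,2,3\}$. The *classical left normal form* is the unique expression

$$x=\Delta^ps_1\cdots s_r,\qquad s_k\neq1,\Delta\ \text{ simple},\qquad S(s_{k+1})\subseteq F(s_k).$$

Put $q=v^2$ and conjugate $\rho_4$ by $\mathrm{diag}(v,v^2,v^3)$. The action becomes symmetric: $\sigma_i$ adds $v$ times the $i$th coordinate to each neighbouring coordinate, and multiplies the $i$th coordinate by $-v^2$.

The table lists all nontrivial simple braids with at most three crossings, except $\sigma_2\sigma_1\sigma_3$, up to the symmetry $1\leftrightarrow3$. In each row the terms with the highest power of $v$ are underlined.

| $s$ | $S(s)$ | $F(s)$ | $s(a,b,c)$ |
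|---|---|---|---|
| $\sigma_1$ | 1 | 1 | $(\underline{-v^2a},\ va+b,\ c)$ |
| $\sigma_2$ | 2 | 2 | $(a+vb,\ \underline{-v^2b},\ vb+c)$ |
| $\sigma_1\sigma_2$ | 1 | 2 | $(\underline{-v^3b}-v^2a,\ va,\ vb+c)$ |
| $\sigma_2\sigma_1$ | 2 | 1 | $(vb,\ \underline{-v^3a}-v^2b,\ v^2a+vb+c)$ |
| $\sigma_1\sigma_3$ | 1, 3 | 1, 3 | $(\underline{-v^2a},\ va+b+vc,\ \underline{-v^2c})$ |
| $\sigma_1\sigma_2\sigma_1$ | 1, 2 | 1, 2 | $(\underline{-v^3b},\ \underline{-v^3a},\ v^2a+vb+c)$ |
| $\sigma_3\sigma_2\sigma_1$ | 3 | 1 | $(vb,\ vc,\ \underline{-v^4a}-v^3b-v^2c)$ |
| $\sigma_3\sigma_1\sigma_2$ | 1, 3 | 2 | $(\underline{-v^3b}-v^2a,\ va+v^2b+vc,\ \underline{-v^3b}-v^2c)$ |

Since $\Delta=(\sigma_1\sigma_2\sigma_1)(\sigma_3\sigma_2\sigma_1)$, the table gives

$$\Delta(a,b,c)=-v^4(c,b,a).\tag{2}$$

For a nonzero vector $u\in\mathbb Z[v^{\pm1}]^3$, let $T(u)\subseteq\{1,2,3\}$ be the nonempty set of positions where the degree in $v$ is largest.

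**Lemma 1.** *Let $s\neq1,\Delta,\sigma_2\sigma_1\sigma_3$ be simple. If $T(u)$ meets $F(s)$, then $T(su)\subseteq S(s)$.*

*Proof.* Suppose first that $s$ has at most three crossings. By symmetry we may assume that $s$ is in the table. There is one underlined term in each position of $S(s)$ and none elsewhere. These terms involve exactly the coordinates of $u$ indexed by $F(s)$. One of those coordinates has maximal degree, so its underlined term has larger degree than every term that is not underlined. Hence $T(su)\subseteq S(s)$.

Otherwise $st=\Delta$, where $t$ has one or two crossings. Two strands cross in $s$ exactly when they do not cross in $t$, so

$$i\in F(s)\iff i\notin S(t),\qquad\qquad 4-i\in S(s)\iff i\notin F(t).$$

Put $u'=t^{-1}u$. The hypothesis says that $T(tu')\not\subseteq S(t)$. By the first case, $T(u')$ is disjoint from $F(t)$. By (2),

$$T(su)=T(\Delta u')=\{4-i: i\in T(u')\}\subseteq S(s).\qquad\square$$

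*Proof of Theorem A.* Let $x=\Delta^ps_1\cdots s_r$ be the normal form. If $r=0$, then $p\neq 0$ and (2) applies.

Otherwise take $u=(1,1,1)$, so that $T(u)=\{1,2,3\}$ meets $F(s_r)$. Since $S(s_{k+1})\subseteq F(s_k)$, Lemma 1 applies successively to $s_r,\dots,s_1$ and gives

$$T(s_1\cdots s_ru)\subseteq S(s_1)\neq\{1,2,3\}.$$

By (2), $\Delta^p$ does not change the size of $T$. Hence $xu\ne u$. $\square$

The proof works verbatim with $\mathbb Z$ replaced by any nonzero commutative ring. So the criterion also holds modulo 5, for example, where $\rho_4$ is unfaithful [GWY].

## 3. Proof of Theorem B

### The dual normal form

We recall the following from [BKL], in the notation of [CI, Section 2.2]. Place $1,\dots,n$ on a circle and read indices modulo $n$. The band generators $a_{ij}$, $1\le i<j\le n$, satisfy $a_{i,i+1}=\sigma_i$ and

$$a_{jk}a_{ij}=a_{ij}a_{ik}=a_{ik}a_{jk}\qquad(i<j<k).\tag{3}$$

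Generators whose chords are disjoint commute.

A *polygon* $P=\{i_1<\dots<i_m\}$, with $m\ge2$, also denotes the braid $a_{i_{m-1}i_m}\cdots a_{i_1i_2}$. Its *chords* are all pairs of its vertices. The *dual simple elements* are the products of polygons with disjoint convex hulls, and $\delta$ is the polygon $\{1,\dots,n\}$.

Let $\pi_P(k)$ be the first vertex of $P$ in the sequence $k-1,k-2,\dots$. The polygon $P$ *obstructs* a chord $\{i,j\}$ if it has a vertex in each of the cyclic intervals $\{i,\dots,j-1\}$ and $\{j,\dots,i-1\}$. Equivalently, $\pi_P(i)\ne\pi_P(j)$. The chords obstructed by no polygon of a dual simple element $d$ are exactly the chords of the dual simple element $d^{-1}\delta$.

The *dual normal form* is the unique expression $x=\delta^pd_1\cdots d_r$, with $d_k\ne1,\delta$ dual simple, in which every chord of $d_{k+1}$ is obstructed by a polygon of $d_k$. One puts $\sup_{\mathsf d}(x)=p+r$.

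A pair $(d,d')$ is *simply-nested* if, for each polygon $Q$ of $d'$, one polygon of $d$ obstructs every chord of $Q$ and no other polygon of $d$ obstructs any. We call that polygon the *parent* of $Q$. A braid is *simply-nested* if all its pairs $(d_k,d_{k+1})$ are.

This is the condition used in the proof of [CI, Lemma 6.4]. The definition printed in [CI], taken literally, is weaker when $n\geq5$. Remark 3 shows that Theorem B is false under that reading.

### The matrix of a dual simple element

Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z[q^{\pm1}]^n$. Let $V$ be the submodule of vectors $z=\sum z_ke_k$ with $\sum z_k=0$. Identify $V$ with the Burau module by $\epsilon_k=e_{k+1}-e_1$, and put

$$w_k=e_{k+1}-qe_k .$$

Then (1) reads $\sigma_iz=z+z_{i+1}(w_{i+1}-w_i)$.

**Lemma 2.** *For a dual simple element $d$ and $z\in V$,*

$$dz=z-\sum_{P}\sum_{k=1}^n z_k\,w_{\pi_P(k)},$$

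*where $P$ runs over the polygons of $d$.*

*Proof.* For $i<j$ put $\lambda_{ij}(z)=z_{i+1}+\dots+z_j$. Then

$$\lambda_{ij}(w_k)=\begin{cases}1&k=i,\\ 1-q&i<k<j,\\ -q&k=j,\\ 0&\text{otherwise.}\end{cases}\tag{4}$$

Hence $\sigma_j(w_j-w_i)=w_{j+1}-w_i$ and $\lambda_{i,j+1}(\sigma_jz)=\lambda_{ij}(z)$. Since $a_{i,j+1}=\sigma_ja_{ij}\sigma_j^{-1}$, induction on $j$ gives

$$a_{ij}z=z+\lambda_{ij}(z)(w_j-w_i).\tag{5}$$

In particular $a_{jk}(w_j-w_i)=w_k-w_i$ for $i<j<k$. For $P=\{i_1<\dots<i_m\}$, induction on $m$ therefore gives

$$Pz=z+\sum_{h<m}\lambda_{i_hi_{h+1}}(z)\,(w_{i_m}-w_{i_h})=z-\sum_kz_kw_{\pi_P(k)}.$$

The second equality uses $\sum z_k=0$.

Finally, $Pz-z$ is a combination of differences $w_k-w_l$ with $k,l\in P$. By (4) and (5), every polygon disjoint from $P$ fixes these differences. So the contributions of disjoint polygons add. $\square$

Extend $\pi_P$ linearly by $e_k\mapsto e_{\pi_P(k)}$. By Lemma 2, $\rho_n(d)$ has degree at most one in $q$, and its coefficient of $q$ is

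$$L_d=\sum_P\pi_P,\qquad\text{acting on }V\cap\mathbb Z^n.$$

The lemma also gives $\rho_n(\delta)=q\pi_\delta$, where $\pi_\delta$ is the rotation $e_k\mapsto e_{k-1}$. Thus for $x=\delta^pd_1\cdots d_r$,

$$\rho_n(x)=q^{p+r}L+\text{lower powers of }q,\qquad L=\pi_\delta^{\,p}L_{d_1}\cdots L_{d_r}.\tag{6}$$

*Proof of Theorem B.* We must show that $L\neq0$. This is clear if $r=0$.

For a polygon $Q$, let $V_Q\ne0$ be the group of integer vectors with sum zero supported on $Q$. Let $(d,d')$ be simply-nested, and let $Q$ be a polygon of $d'$ with parent $P$. Then $\pi_P$ is injective on the vertices of $Q$, while $\pi_{P'}$ is constant on them for every other polygon $P'$ of $d$. Therefore

$$L_d\ \text{ maps }V_Q\text{ injectively into }V_P.\tag{7}$$

The pair $(d_r,d_r)$ is also simply-nested, each polygon being its own parent. Applying (7) $r$ times shows that $L$ is injective on $V_Q$ for each polygon $Q$ of $d_r$. So $L\ne0$. $\square$

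**Remark 3.** Read literally, the definition in [CI] asks only that exactly one polygon of $d$ obstruct *all* chords of $Q$, and allows other polygons to obstruct some of them. In $B_5$, put $d=\{1,2\}\{3,4,5\}$. The normal form

$$x=\{1,3,4\}\cdot d\cdot d\cdot d\cdot d\cdot\{2,4,5\}\cdot\{4,5\}$$

satisfies this weaker condition. The image of $L_{\{4,5\}}$ is spanned by $e_4-e_5$, and

$$e_4-e_5\xrightarrow{L_{\{2,4,5\}}}e_2-e_4\xrightarrow{L_d}e_1-e_2+e_5-e_3\xrightarrow{L_d^3}e_2-e_1+e_5-e_3\xrightarrow{L_{\{1,3,4\}}}0.$$

So $L=0$ and $M(\rho_5(x))<\sup_{\mathsf d}(x)$.

## 4. Proof of Theorem C(2)

Let $x=\delta^pd_1\cdots d_r$ lie in class (a) or (b). By Theorem B, the map $L$ in (6) is the leading coefficient of $\rho_n(x)$, so it can be read from the matrix. We claim that if $r\ge1$, then

$$L(e_i-e_j)=0\iff\text{no polygon of $d_r$ obstructs }\{i,j\}.\tag{8}$$

The claim yields an algorithm. If $L$ kills no $e_i-e_j$ with $i\neq j$, then $r=0$ and $x=\delta^{M(\rho_n(x))}$. Otherwise $r\geq 1$, and (8) gives the chords of $d_r^{-1}\delta$, hence $d_r$. Then repeat with the matrix of $xd_r^{-1}$, a braid in the same class.

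To prove (8), put

$$z=L_{d_r}(e_i-e_j)=\sum_P\big(e_{\pi_P(i)}-e_{\pi_P(j)}\big)\in\bigoplus_PV_P,$$

where $P$ runs over the polygons of $d_r$. This vector is zero exactly when $\{i,j\}$ is unobstructed. It remains to show that $L_{d_1}\cdots L_{d_{r-1}}z\neq0$ when $z\ne0$.

In class (b), the parents are distinct. So (7) shows that $L_{d_k}$ embeds the sum of the $V_Q$ for $d_{k+1}$ into the sum of the $V_P$ for $d_k$, and we are done.

In class (a), (7) suffices when only one polygon obstructs $\{i,j\}$. Otherwise $n=4$, the factor $d_r$ is $D=a_{12}a_{34}$ or $D'=a_{23}a_{14}$, and $z=\pm z_{d_r}$, where

$$z_D=(1,-1,-1,1),\qquad z_{D'}=(1,1,-1,-1).$$

If $(d,D)$ is simply-nested, then 1 and 3 are vertices of $d$. Writing $k^-$ for the vertex preceding $k$ in its polygon of $d$, we get

$$L_dz_D=(e_3-e_{3^-})-(e_1-e_{1^-}).$$

If $d$ is $D$ or $D'$, this equals $-z_d$. Otherwise $d$ is a single polygon $P$, and this is a nonzero vector of $V_P$, because its third coordinate is positive. Rotating the indices gives the same conclusions for $(d,D')$.

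Thus, moving left through the normal form, the vector remains $\pm z_{d_k}$ until it becomes a nonzero vector of a single $V_P$. From then on (7) applies. $\square$

## 5. Proof of Theorem C(1)

As in [Mo, LP, Bi], the source of the example is a pair of arcs with zero Burau pairing. It appears in the table below, where the generator $a_{2,11}$ leaves a vector unchanged. The new point is to make both sides of the resulting relation simply-nested.

Let $n\ge12$ and write $[i,j]=a_{ij}$. Put

$$G=[2,3],\qquad X=[1,4][5,9][6,7],\qquad Y=[4,5][6,12][7,8][9,10],$$

$$U=[1,4][9,12],\qquad W=[3,6][7,10].$$

Define two braids, with dots separating dual simple factors:

$$\begin{aligned}
x&=GX\cdot GY\cdot G[10,11]\cdot[1,3]\cdot[2,10]\cdot U\cdot W\cdot[5,7][8,11],\\
y&=G[1,6]\cdot GX\cdot GY\cdot[1,3]\cdot[2,11]\cdot U\cdot W\cdot[5,11][7,8].
\end{aligned}$$

### Step 1: the braids are simply-nested and distinct

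The polygon $[k,l]$ obstructs $\{i,j\}$ if and only if exactly one of $i,j$ lies in $\{k+1,\dots,l\}$. By this test, each chord after the first factor is obstructed by exactly one polygon of the preceding factor. With arrows from parents to children, the obstructions are:

- $G\to G$ and $G\to[1,3]$;
- $[1,6]\to[1,4],[5,9],[6,7]$;
- from $X$ to $Y$: $[1,4]\to[4,5]$, $\ [5,9]\to[6,12],[9,10]$, and $[6,7]\to[7,8]$;
- $[9,10]\to[10,11]$;
- $[1,3]\to[2,l]\to[1,4],[9,12]$, for $l=10$ or $11$;
- from $U$ onwards: $[1,4]\to[3,6]\to[5,7]$ or $[5,11]$, and $[9,12]\to[7,10]\to[8,11]$ or $[7,8]$.

So both expressions are simply-nested normal forms, and $x\ne y$ by uniqueness of the normal form. Every polygon here has two vertices, so the distinction in Remark 3 plays no role.

### Step 2: reduction to one relation

Put $g=XY[1,3][2,11]UW$. By (3),

$$[10,11][2,10]=[2,11][10,11],\qquad [10,11][7,10]=[7,10][7,11].$$

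These relations and the commutation of disjoint chords give $x=G^3g\,[7,11][8,11][5,7]$. Again by (3),

$$[7,11][8,11][5,7]=[8,11][7,8][5,7]=[8,11][5,8][7,8]=[5,8][5,11][7,8].$$

Therefore

$$x=G^3\,\big(g\,[5,8]\big)\,[5,11][7,8],\qquad y=G^3\,\big([1,6]\,g\big)\,[5,11][7,8].$$

It suffices to prove

$$\rho_n(g[5,8]g^{-1})=\rho_n([1,6]).\tag{9}$$

### Step 3: reduction to one vector

Extend scalars to $\mathbb Q(q)$, and let a bar denote $q\mapsto q^{-1}$. The vectors $\alpha_i=w_{i+1}-w_i$, $1\le i<n$, form a basis of $V$, since they are independent at $q=0$. Define a form, bar-semilinear in the first variable and linear in the second, by $\langle\alpha_i,z\rangle=z_{i+1}$. By (4), its nonzero values on the basis are

$$\langle\alpha_i,\alpha_i\rangle=-1-q,\qquad\langle\alpha_i,\alpha_{i+1}\rangle=q,\qquad\langle\alpha_{i+1},\alpha_i\rangle=1.$$

Hence $\langle z,z'\rangle=q\overline{\langle z',z\rangle}$. The form is $B_n$-invariant: with $a=\langle\alpha_i,z\rangle$ and $b=\langle\alpha_i,z'\rangle$,

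$$\langle\sigma_iz,\sigma_iz'\rangle-\langle z,z'\rangle=q\bar ab+\bar ab-(1+q)\bar ab=0.$$

By (5), $[i,j]$ acts as $z\mapsto z+\langle\alpha,z\rangle\alpha$ with $\alpha=w_j-w_i$. By invariance, $g[i,j]g^{-1}$ acts by the same formula with $g\alpha$ in place of $\alpha$. The formula is unchanged when $\alpha$ is multiplied by a power of $q$. So (9) follows from

$$g(w_8-w_5)=q^2(w_6-w_1).\tag{10}$$

### Step 4: the computation

Put $t=q-1$. By (4) and (5), $[i,j]$ acts on a vector $\sum\mu_kw_k\in V$ as follows: compute

$$\mu_i-t(\mu_{i+1}+\dots+\mu_{j-1})-q\mu_j,$$

add it to $\mu_j$, and subtract it from $\mu_i$. We apply the factors of $g$ from right to left. The coordinates not shown, including $\mu_2$ and $\mu_{11}$, stay zero.

| after | $\mu_1$ | $\mu_3$ | $\mu_4$ | $\mu_5$ | $\mu_6$ | $\mu_7$ | $\mu_8$ | $\mu_9$ | $\mu_{10}$ | $\mu_{12}$ |
|---|---|---|---|---|---|---|---|---|---|---|
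| start | 0 | 0 | 0 | $-1$ | 0 | 0 | 1 | 0 | 0 | 0 |
| $W$ | 0 | $-t$ | 0 | $-1$ | $t$ | $t$ | 1 | 0 | $-t$ | 0 |
| $U$ | $-t^2$ | $-t$ | $t^2$ | $-1$ | $t$ | $t$ | 1 | $-t^2$ | $-t$ | $t^2$ |
| $[2,11]$ | $-t^2$ | $-t$ | $t^2$ | $-1$ | $t$ | $t$ | 1 | $-t^2$ | $-t$ | $t^2$ |
| $Y[1,3]$ | $-qt$ | 0 | $-q$ | $qt$ | $qt$ | $q$ | 0 | $-qt$ | 0 | 0 |
| $X$ | $-q^2$ | 0 | 0 | 0 | $q^2$ | 0 | 0 | 0 | 0 | 0 |

The last row is (10). Hence $\rho_n(x)=\rho_n(y)$. $\square$

**Remark 4.** The argument for injectivity in [CI] breaks in Claim 6.8. Its proof uses that the matrix entry in column $p_\iota$ has maximal degree. But the candidates $p_\iota$ were selected, through Claim 6.7(ii), so that it does not.
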